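\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\title[Mordell--Weil ranks over $\mathbb{C}(t)$]
{Elliptic curves over $\mathbb{C}(t)$ of every Mordell--Weil rank up to $52$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

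\begin{document}

\subjclass[2020]{14J27 (primary), 11G05, 14F30, 14H40}
\keywords{Elliptic surfaces, Mordell--Weil rank, quotients of products of curves, $p$-adic periods}

\begin{abstract}
The rational points of a non-constant elliptic curve over $\C(t)$ form a finitely generated group, and it is not known which integers occur as its rank. We prove that every integer from $0$ to $52$ does. The rank of our examples is governed by isogenies between factors of two Jacobians, and we determine it exactly by choosing the parameters $p$-adically.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a non-constant elliptic curve over $\C(t)$. The group $E(\C(t))$ is finitely generated, and a basic problem on elliptic surfaces is to describe the set $\mathcal{R}$ of integers that occur as its rank. Rational elliptic surfaces give the values $0,\ldots,8$. Cox \cite{Co} used the period map to show that elliptic $K3$ surfaces give the values $0,\ldots,18$, and explicit equations were later found by Kuwata \cite{Ku} and Kloosterman \cite{Kl1}.

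Beyond $K3$ surfaces the period map is far from surjective, and the known elements of $\mathcal{R}$ come from special constructions. Stiller \cite{St} and Shioda \cite{Sh1} computed the ranks in several towers of cyclic base changes and reached $56$. Shioda \cite{Sh2} then obtained $68$ with a curve of $j$-invariant $0$. Kloosterman \cite[Corollary 2.2]{Kl2} observed that a base change of Kuwata's surfaces has rank at least $40+h$, where $h\in\{0,1,2\}$ is the rank of a group of isogenies between two elliptic curves. Very recently the records were raised to $64$ for non-constant $j$-invariant \cite{R64} and to $76$ in general \cite{R76}. Whether $\mathcal{R}$ is bounded is open, see \cite[Question 14.3]{SS}.

This paper is concerned with the gaps of $\mathcal{R}$ rather than with its largest elements. We show that there is none up to $52$. To our knowledge no such statement was available beyond the range of $K3$ surfaces, and no odd integer greater than $41$ was known to be a rank. We do not determine $\mathcal{R}$, nor do we improve the two records. The first integer for which we know no example is $53$.

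Here is an outline of the proof. We consider the plane cubics $f(x)=t^Ng(y)$, where $f$ and $g$ are cubic polynomials; for even $N$ they give Kuwata's surfaces. An open part of the total space is the quotient of a product of two curves by a free diagonal action of $\Z_N$. As in the work of Berger \cite{Be} and Ulmer \cite{Ul}, this expresses the rank through homomorphisms between certain abelian varieties $A_n(f)$ and $A_n(g)$, one pair for each divisor $n$ of $N$ (Proposition \ref{rank-formula}). The pair $(f,g)$ has two moduli. We spend one of them to make $A_d(f)$ and $A_d(g)$ isogenous for a suitable $d$, which adds $\varphi(d)$ to the rank (Proposition \ref{curve}). The other one can be used to make the elliptic curves $A_2(f)$ and $A_2(g)$ isogenous, which adds $1$.

The difficulty is that no parameter is then left, so unwanted homomorphisms for the other divisors of $N$ cannot be excluded by taking a very general point. We exclude them by placing $f$ and $g$ $p$-adically close to a cubic with a double root. In that region a homomorphism $A_n(f)\to A_n(g)$ with $n>2$ gives a \emph{linear} relation between $p$-adic periods, with unramified coefficients (Lemma \ref{crystal}). For $n=2$ it gives instead a \emph{multiplicative} relation between Tate parameters. The multiplicative relation has highly ramified solutions, and at these the unwanted linear relations are impossible (Propositions \ref{exact} and \ref{tate}). The use of crystalline cohomology to control jumping loci follows Maulik and Poonen \cite{MP}.

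We now state our result.

\begin{main}
Every integer $r$ with $0\le r\le 52$ is the Mordell--Weil rank of a non-constant elliptic curve over $\C(t)$. More precisely, let $18\le r\le 51$ and let $N$ be as in the table below. Then there exist $u_1,u_2\in\Qb$ such that the elliptic curve
\[
(x-1)(x^2-u_1^2)=t^N(y-1)(y^2-u_2^2)
\]
has non-constant $j$-invariant and rank exactly $r$ over $\C(t)$. For each such $r$, infinitely many non-isomorphic elliptic fibrations arise in this way.
\begin{center}
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$r$ & $N$ & $\beta(N)$ & $d$ & $r$ & $N$ & $\beta(N)$ & $d$\\
\hline\hline
$18,\,19$ & $28$ & $12$ & $7$ & $36,\,37$ & $30$ & $32$ & $5$\\ \hline
$20,\,21$ & $10$ & $20$ & $7$ & $38,\,39$ & $210$ & $32$ & $7$\\ \hline
$22,\,23$ & $42$ & $16$ & $7$ & $40,\,41$ & $60$ & $40$ & $7$\\ \hline
$24,\,25$ & $12$ & $24$ & $7$ & $42,\,43$ & $330$ & $32$ & $22$\\ \hline
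$26,\,27$ & $70$ & $20$ & $7$ & $44,\,45$ & $60$ & $40$ & $5$\\ \hline
$28,\,29$ & $20$ & $28$ & $7$ & $46,\,47$ & $420$ & $40$ & $7$\\ \hline
$30,\,31$ & $84$ & $24$ & $7$ & $48,\,49$ & $60$ & $40$ & $15$\\ \hline
$32,\,33$ & $30$ & $32$ & $7$ & $50,\,51$ & $660$ & $40$ & $22$\\ \hline
$34,\,35$ & $140$ & $28$ & $7$ & & & &\\ \hline
\end{tabular}
\end{center}
\end{main}

The number $\beta(N)$, defined in \eqref{beta}, is the part of the rank that does not depend on $u_1$ and $u_2$. In each row the even value of $r$ is $\beta(N)+\varphi(d)$ if $d$ divides $N$, and $\beta(N)$ otherwise.

The paper is divided as follows. Section \ref{basics} contains the rank formula. In Section \ref{periods} we compute periods and construct the curves along which the rank jumps by $\varphi(d)$. Sections \ref{large} and \ref{two} treat the divisors $n>2$ and the divisor $n=2$, respectively. The Main Theorem is proved in Section \ref{proof}.

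\medskip
\noindent\textbf{Notations and conventions.}
\begin{itemize}
\item $\Z_n$ is the cyclic group of order $n$, $\zeta_n=e^{2\pi i/n}$ and $K_n=\Q(\zeta_n)$.
\item $\Phi_n$ is the $n$-th cyclotomic polynomial and $\varphi(n)$ is its degree.
\item $[m\mid N]$ equals $1$ if $m$ divides $N$, and $0$ otherwise.
\item A \emph{cubic} $f$ is a monic polynomial of degree $3$ in $\C[x]$ with distinct roots, and $j(f)$ is the $j$-invariant of $z^2=f(x)$.
\end{itemize}

\section{Basics on the curves $f(x)=t^Ng(y)$}\label{basics}

Let $f$ be a cubic. We denote by $C_n(f)$ the smooth projective model of $z^n=f(x)$, and by $\sigma$ its automorphism $(x,z)\mapsto(x,\zeta_nz)$.

\begin{definition}
The abelian variety $A_n(f)$ is the identity component of the kernel of $\Phi_n(\sigma)$ on the Jacobian of $C_n(f)$. If $g$ is a second cubic, we set
\[
h_n(f,g):=\dim_{K_n}\Hom_{\sigma}\bigl(A_n(f),A_n(g)\bigr)\otimes\Q,
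\]
where $\Hom_\sigma$ denotes the homomorphisms commuting with $\sigma$, and $\zeta_n$ acts as $\sigma$.
\end{definition}

The pencil spanned by $f(x)$ and $g(y)$ has nine distinct base points, so its general member is smooth. Taking a base point as origin, the equation $f(x)=t^Ng(y)$ defines an elliptic curve $E_N(f,g)$ over $\C(t)$. The next result is a case of the Berger--Ulmer formula (\cite{Be}, \cite{Ul}). We include a proof, since we need the exact constants.

\begin{proposition}\label{rank-formula}
If $j(f)\ne j(g)$, then the rank of $E_N(f,g)$ over $\C(t)$ is
\[
4+2\,[3\mid N]+\sum_{n\mid N,\ n>1}\varphi(n)\,h_n(f,g).
\]
\end{proposition}

\begin{proof}
Consider the affine curves
\[
C^\circ=\{z^N=f(x),\ z\neq0\},\qquad D^\circ=\{w^N=g(y),\ w\ne0\}.
\]
The diagonal action of $\Z_N$ on $C^\circ\times D^\circ$ is free. Setting $t=z/w$, the quotient is
\[
U=\{(x,y,t)\mid f(x)=t^Ng(y),\ f(x)g(y)\ne0\}.
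\]
For $\lambda\in\C^*$ the plane curve $f(x)=\lambda g(y)$ is reduced and irreducible. Indeed, otherwise it would contain a line $y=\alpha x+\gamma$ with $\alpha\neq 0$, and then $j(f)=j(g)$. So the surjective map $t\colon U\to\C^*$ has integral fibres, and every vertical divisor on $U$ is principal. If $U_\eta$ is the generic fibre, it follows that
\[
\Pic(U_\eta)=\Pic(U),\qquad \cO(U_\eta)^*/\C(t)^*=\cO(U)^*/\C^*t^{\Z}.
\]

A unit on $C^\circ\times D^\circ$ is the product of a unit on each factor. If the product is invariant, then the $N$-th powers of both factors are invariant. So $\cO(U)^*/\C^*$ has rank $6$, a basis over $\Q$ being given by the linear factors of $f(x)$ and $g(y)$. Hence $\cO(U_\eta)^*/\C(t)^*$ has rank $5$.

The complement $\Sigma$ of $U_\eta$ in $E:=E_N(f,g)$ consists of the nine base points and of the closed points $x^3=t^Ny^3$ at infinity. Thus $|\Sigma|=10+2\,[3\mid N]$. The exact sequence
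\[
0\lr\cO(U_\eta)^*/\C(t)^*\lr\Z^\Sigma\lr\Pic(E)\lr\Pic(U)\lr0
\]
gives
\[
\rank E(\C(t))=\rank\Pic(E)-1=4+2\,[3\mid N]+\dim\Pic(U)\otimes\Q.
\]

Finally, $\Pic(U)\otimes\Q$ is the invariant part of $\Pic(C^\circ\times D^\circ)\otimes\Q$. The group $\Pic(C^\circ\times D^\circ)$ is an extension of $\Hom(JC_N(f),JC_N(g))$ by $\Pic(C^\circ)\oplus\Pic(D^\circ)$. The latter has no invariants over $\Q$, because $C^\circ/\Z_N$ and $D^\circ/\Z_N$ are open in the affine line. Since $JC_N(f)$ is equivariantly isogenous to $\prod_{n\mid N}A_n(f)$, and likewise for $g$, the formula follows.
\end{proof}

Let $0<k<n$ with $\gcd(k,n)=1$, and put $a=k/n$. We write $H_a\subset H^1(C_n(f),\C)$ for the eigenspace on which $\sigma^*$ acts as $\zeta_n^{-k}$. The sum of these eigenspaces is $H^1(A_n(f),\C)$. The holomorphic forms in $H_a$ are spanned by the $x^i\,dx/z^k$ with $i\geq 0$ and $i+1<3a$. Therefore
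\begin{equation}\label{hodge}
\dim H_a^{1,0}=
\begin{cases}
0&\text{if } a\le 1/3,\\
1&\text{if } 1/3<a\le 2/3,\\
2&\text{if } a>2/3.
\end{cases}
\end{equation}
As $\overline{H_a}=H_{1-a}$, we have $\dim H_a=1$ for $n=3$ and $\dim H_a=2$ otherwise.

\begin{definition}\label{variable}
A positive integer $n$ is \emph{variable} if $n\notin\{1,2,3,4,6,10\}$. For such $n$ we put $a_n:=k_n/n$, where $k_n$ is $(n-1)/2$, $n/2-1$ or $n/2-2$ according as $n$ is odd, divisible by $4$, or congruent to $2$ modulo $4$.
\end{definition}

In all cases $\gcd(k_n,n)=1$ and $1/3<a_n<1/2$. Let us also set
\begin{equation}\label{beta}
\beta(N):=4+4\,[3\mid N]+8\,[4\mid N]+8\,[6\mid N]+16\,[10\mid N].
\end{equation}

\begin{corollary}\label{formula}
If $N$ is even and $j(f)\neq j(g)$, then the rank of $E_N(f,g)$ over $\C(t)$ is
\[
\beta(N)+h_2(f,g)+\sum_{n\mid N,\ n\ \mathrm{variable}}\varphi(n)\,h_n(f,g).
\]
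\end{corollary}

\begin{proof}
For $n=3,4,6,10$ every $H_a$ has a single Hodge type, which by \eqref{hodge} does not depend on $f$. So every $K_n$-linear map $H_1(A_n(f),\Q)\to H_1(A_n(g),\Q)$ is a morphism of Hodge structures. This gives $h_3=1$ and $h_4=h_6=h_{10}=4$.
\end{proof}

For $N=2,4,6$ we recover Kuwata's values $4+h_2$, $12+h_2$ and $16+h_2$.

\section{Periods and isogenies}\label{periods}

From now on we work with the cubics
\[
f_u(x):=(x-1)(x^2-u^2),\qquad u\in B:=\C\setminus\{0,\pm1\},
\]
and we write $C_n(u)$, $A_n(u)$, $h_n(u_1,u_2)$ accordingly. We have
\begin{equation}\label{j}
j(f_u)=\frac{64(1+3u^2)^3}{u^2(1-u^2)^2}.
\end{equation}

Let $n$ be variable, and put $k=k_n$, $a=a_n$. The line $H_a^{1,0}$ is spanned by $\omega=dx/z^k$. For $0<|u|<1$, choose lifts to $C_n(u)$ of the segments $[1,\infty]$ and $[-u,u]$. Let $\gamma_+$ and $\gamma_-$ be their images under the idempotent of $\Q[\Z_n]$ corresponding to $K_n$. The end points of the lifts have nontrivial stabilizers, so $\gamma_+$ and $\gamma_-$ are cycles, and they define classes in $H_1(A_n(u),\Q)$.

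We expand the integrands in powers of $u$ and use Euler's beta integral. Up to nonzero constants, the periods of $\omega$ over $\gamma_+$ and $\gamma_-$ are $F_n(u)$ and $u^{1-2a}G_n(u)$, where
\[
F_n(u)=\sum_{i\ge0}\frac{(a)_i}{i!}\,\frac{(3a-1)_{2i}}{(2a)_{2i}}\,u^{2i},\qquad
G_n(u)=\sum_{i\ge0}\frac{(a)_{2i}}{(2i)!}\,\frac{(1/2)_i}{(3/2-a)_i}\,u^{2i}
\]
and $(a)_i=a(a+1)\cdots(a+i-1)$. The two periods are linearly independent functions of $u$. Hence $\gamma_+,\gamma_-$ is a $K_n$-basis of $H_1(A_n(u),\Q)$, and the periods form a basis of solutions of the Picard--Fuchs equation of $\omega$. We put
\[
s_n(u):=u^{1-2a}\,\frac{G_n(u)}{F_n(u)},\qquad
w_n(u):=u\left(\frac{G_n(u)}{F_n(u)}\right)^{1/(1-2a)}\in u\,\Q[[u^2]].
\]
The function $s_n$ depends on the choice of an $n$-th root of $u$, and it satisfies
\begin{equation}\label{sw}
s_n^{\,n}=w_n^{\,n-2k}.
\end{equation}

\begin{lemma}\label{coefficient}
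Write $w_n(u)=u+\kappa_nu^3+\cdots$. Then the numbers $\kappa_n$, for $n$ variable, are pairwise distinct.
\end{lemma}

\begin{proof}
The coefficient of $u^2$ in $G_n/F_n$ is
\[
\frac{a(a+1)}{2(3-2a)}-\frac{3a(3a-1)}{2(1+2a)}=\frac{5a(1-a)(1-2a)}{(3-2a)(1+2a)}.
\]
Hence
\[
\kappa_n=\frac{5a(1-a)}{3+4a(1-a)}.
\]
This is a strictly increasing function of $a\in(1/3,1/2)$, and $a_n$ has exact denominator $n$.
\end{proof}

Now let $d\in\{5,7,15,22\}$, so that $a_d=2/5,\ 3/7,\ 7/15,\ 9/22$, respectively. For these values, $a_d$ and $1-a_d$ are the only reduced fractions with denominator $d$ between $1/3$ and $2/3$.

\begin{proposition}\label{curve}
Let $d\in\{5,7,15,22\}$ and let $b\in K_d$ satisfy $b\bar b=1$. Put $c=b^d$ and
\[
\psi(u):=w_d^{-1}\bigl(c\,w_d(u)\bigr)=cu+\cdots\in u\,K_d[[u^2]].
\]
Then there is an irreducible polynomial $R\in\Qb[u_1,u_2]$ such that
\begin{itemize}
\item[$(i)$] $R(\psi(u),u)=0$ as a power series;
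\item[$(ii)$] $h_d(u_1,u_2)\ge1$ at every point of $B\times B$ where $R$ vanishes.
\end{itemize}
\end{proposition}

\begin{proof}
Write $k=k_d$ and $a=a_d$. Let $\iota$ be the automorphism of $K_d$ such that $\int_{\alpha\gamma}\omega=\iota(\alpha)\int_\gamma\omega$ for all $\alpha\in K_d$. Take a small complex number $u_2\neq0$ and set $u_1=\psi(u_2)$. By \eqref{sw}, the ratio $s_d(u_1)/s_d(u_2)$ is $b^{d-2k}$ times a $d$-th root of unity. So it equals $\iota(\alpha)$ for some $\alpha\in K_d$ with $\alpha\bar\alpha=1$. Consider the $K_d$-linear map
\[
T\colon H_1(A_d(u_1),\Q)\lr H_1(A_d(u_2),\Q),\qquad \gamma_+\mapsto\gamma_+,\quad\gamma_-\mapsto\alpha\gamma_-.
\]

By the choice of $\alpha$, the map $T^*$ respects $H_a^{1,0}$. The lines $K_d\gamma_+$ and $K_d\gamma_-$ are orthogonal for the intersection form, since their cycles lie over disjoint segments. As $\alpha\bar\alpha=1$, it follows that $T$ is symplectic. So $T^*$ also respects $H_{1-a}^{1,0}$, which is the annihilator of $H_a^{1,0}$ in $H_{1-a}$. By \eqref{hodge} and the choice of $d$, each of the remaining eigenspaces has a single Hodge type. Therefore $T$ is a morphism of Hodge structures, and $h_d(\psi(u_2),u_2)\ge1$.

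The locus $Z\subset B\times B$ where $h_d\geq 1$ is a countable union of closed algebraic subsets, because the components of the scheme of homomorphisms between two abelian schemes are finite over the base. It is not the whole of $B\times B$. Indeed, locally there are only countably many nonzero $K_d$-linear maps between the homology groups, and each of them can respect $H_a^{1,0}$ only where a nontrivial linear relation among $1$, $s_d(u_1)$, $s_d(u_2)$, $s_d(u_1)s_d(u_2)$ holds.

Hence some irreducible curve contained in $Z$ passes through uncountably many of the points $(\psi(u),u)$. Its equation $R$ satisfies $(i)$ by the identity theorem, and it satisfies $(ii)$. Since $\psi$ has algebraic coefficients, $R$ can be taken with algebraic coefficients.
\end{proof}

\begin{remark}
The curves $R=0$ come from Hecke correspondences for the triangle groups $(2,3,10)$, $(2,3,14)$, $(2,3,30)$ and $(2,3,11)$, which are arithmetic by Takeuchi \cite{Tak}. The case $d=22$ is closely related to the two-dimensional family of $K3$ surfaces with real multiplication by $\Q(\zeta_{11}+\zeta_{11}^{-1})$ found by van Geemen and Sch\"utt \cite{GS}. We will not use these facts.
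\end{remark}

\section{The divisors $n>2$}\label{large}

In this section and in the next one we fix an even integer $N$, an integer $d\in\{5,7,15,22\}$ and a prime $p\equiv1\pmod{dN}$. Let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_p$ and let $L_0$ be its field of fractions. Let $\overline L$ be an algebraic closure of $L_0$, with valuation $v$ normalized by $v(p)=1$. We identify the abstract field $\overline L$ with $\C$. From here on, all power series are evaluated $p$-adically.

Hypergeometric series with rational parameters have a positive $p$-adic radius of convergence. So this holds for $F_n$ and $G_n$, and hence for $w_n$ and $\psi$.

The prime $p$ splits completely in $K_d$, so there is $\delta\in K_d$ with $v(\delta)>0=v(\bar\delta)$. We apply Proposition \ref{curve} with $b=\delta/\bar\delta$, and we keep the resulting $c$, $\psi$ and $R$. Then $c\in L_0$, and
\[
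e:=v(c)
\]
is a positive integer. Finally, we fix a prime $\ell>3N$ that does not divide $ep$. We denote by $\Z_{(\ell)}$ the ring of rational numbers with denominator prime to $\ell$.

\begin{proposition}\label{exact}
There is a constant $\nu_0$ with the following property. Let $u\in\overline L{}^*$ satisfy $v(u)\ge\nu_0$ and $v(u)\notin\Z_{(\ell)}$. Then for every variable divisor $n$ of $N$ we have
\[
h_n(\psi(u),u)=
\begin{cases}1&\text{if }n=d,\\0&\text{if }n\ne d.\end{cases}
\]
\end{proposition}

We first prove two lemmas. In both of them $n$ is a variable divisor of $N$, and $k=k_n$, $a=a_n$.

\begin{lemma}\label{good}
The family $A_n(\tau^n)$ extends to an abelian scheme $\cA$ over $S=\Spec W[[\tau]]$, with an action of $\sigma$.
\end{lemma}

\begin{proof}
Put $u=\tau^n$ and let $P$ be the blow-up of $\mathbb P^1_S$ along the ideal $(x,u)$. The sections $1,\infty,u,-u$ are disjoint and lie in the smooth locus of $P\to S$. Along the node we have $x\xi=\tau^n$, where $\xi=u/x$, and there $f_u=x^2(x-1)(1-\xi^2)$ is $x^2$ times a unit.

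Since $n$ is invertible on $S$, the normalization of $P$ in the cover $z^n=f_u(x)$ is a semistable curve over $S$. Over the node of $P$ it has one node of type $XY=\tau$ if $n$ is odd, and two nodes of type $XY=\tau^2$ if $n$ is even. Its fibres over $\tau=0$ have two irreducible components, because the cover is totally ramified along $1$ and $u$.

The scheme $\cJ=\Pic^0$ of this curve is semi-abelian over $S$ (\cite[9.4, Theorem 1]{BLR}). Its fibres have toric part of dimension at most $1$, on which $\sigma$ acts as $\pm1$. As $\Phi_n(\pm1)\ne0$, the kernel of $\Phi_n(\sigma)$ meets each toric part in a finite group.

This kernel is smooth over $S$. To see it, put $\Psi_n(X)=(X^n-1)/\Phi_n(X)$. Let $Q$ be a lift to $\cJ$ of a point of the kernel along a square-zero thickening with ideal $I$. Then $\Phi_n(\sigma)Q$ lies in $\operatorname{Lie}(\cJ)\otimes I$ and is killed by $\Psi_n(\sigma)$. Since $\Phi_n$ and $\Psi_n$ are coprime over $\Z[1/n]$, this element lies in $\Phi_n(\sigma)(\operatorname{Lie}(\cJ)\otimes I)$. So $Q$ can be corrected to a point of the kernel.

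The relative identity component $\cA$ of the kernel is thus a smooth separated group scheme with proper connected fibres, hence an abelian scheme.
\end{proof}

\begin{lemma}\label{crystal}
Let $u_1,u_2\in\overline L{}^*$ have sufficiently large valuations, and put $s_i=s_n(u_i)$ for any choice of $n$-th roots $\tau_i$ of $u_i$. Then $h_n(u_1,u_2)$ is at most the dimension of the space of $L_0$-linear relations among
\[
1,\quad s_1,\quad s_2,\quad s_1s_2.
\]
\end{lemma}

\begin{proof}
Let $M$ be the $\zeta_n^{-k}$-eigenspace of $H^1_{\rm dR}(\cA/S)$. It is free of rank $2$ and carries the Gauss--Manin connection. Over $L_0[[\tau]]$ it has a horizontal basis $e_1,e_2$, which converges for $v(\tau)\ge1$. The coordinates of $\omega$ in this basis are two independent solutions in $L_0((\tau))$ of the Picard--Fuchs equation of $\omega$. After a constant change of basis over $L_0$, we therefore have
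\[
\omega=F_n(\tau^n)\,e_1+\tau^{n-2k}G_n(\tau^n)\,e_2 .
\]
So the Hodge line in the fibre of $M$ at $\tau_i$ is spanned by $e_1+s_ie_2$.

Let $\phi\colon A_n(u_1)\to A_n(u_2)$ be a homomorphism commuting with $\sigma$. It is defined over a finite extension of $L_0$ containing $\tau_1$ and $\tau_2$, with ring of integers $V$. It extends to a homomorphism $\cA_{\tau_1}\to\cA_{\tau_2}$ of abelian schemes over $V$. We may assume $v(\tau_i)\ge1$. Then both abelian schemes reduce modulo $pV$ to $\cA_0\otimes V/pV$, where $\cA_0$ is the fibre of $\cA$ over the closed point of $S$. By rigidity of homomorphisms of abelian schemes, the reduction of $\phi$ is the base change of an endomorphism $\phi_0$ of $\cA_0$.

The ideal $pV$ has divided powers, so crystalline cohomology provides isomorphisms
\[
H^1_{\rm dR}(\cA_{\tau_i}/V)\cong H^1_{\rm cris}(\cA_0/W)\otimes_WV .
\]
They are functorial in the reductions modulo $pV$, and they are given by parallel transport from $\tau=0$ (see \cite[Section 7]{BO1} and \cite[Section 2]{BO2}). Thus the matrix of $\phi^*$ in the basis $e_1,e_2$ is that of $\phi_0^*$. In particular its entries $m_{ij}$ lie in $L_0$. Since $\phi^*$ respects the Hodge lines, we obtain
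\[
m_{21}+m_{22}s_2=s_1(m_{11}+m_{12}s_2).
\]

Finally, homomorphisms that are independent over $K_n$ induce $K_n$-independent maps on rational homology. Hence they induce $\C$-independent maps on each eigenspace $H_a$, and so they give independent relations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
Put $u_2=u$, $u_1=\psi(u)$ and $\nu=v(u)$. If $\nu$ is large then $v(u_1)=\nu+e$. The values of $v$ on the field $L_1=L_0(c^{1/n})$ lie in $\frac1n\Z\subset\Z_{(\ell)}$. So nonzero elements of $\overline L$ whose valuations are pairwise distinct modulo $\Z_{(\ell)}$ are linearly independent over $L_1$.

Consider the four numbers
\begin{equation}\label{four}
0,\qquad(1-2a)\nu,\qquad(2-4a)\nu,\qquad(3-2a)\nu .
\end{equation}
The difference of any two of them is $\pm i\nu/n$ with $0<i<3n<\ell$, so they are pairwise distinct modulo $\Z_{(\ell)}$. Modulo $\Z_{(\ell)}$, the first three are the valuations of $1$, $s_2$ and $s_1s_2$. These three elements are therefore independent, and $h_n(u_1,u_2)\le1$ by Lemma \ref{crystal}.

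Suppose that $n=d$. The identity in Proposition \ref{curve}$(i)$ can be evaluated $p$-adically, and it gives $R(u_1,u_2)=0$. So $h_d(u_1,u_2)=1$ by Proposition \ref{curve}$(ii)$.

Suppose now that $n\ne d$. We have
\[
w_n(X)=w_d(X)\bigl(1+(\kappa_n-\kappa_d)X^2+\cdots\bigr),\qquad w_d(u_1)=c\,w_d(u_2).
\]
It follows that
\[
\frac{w_n(u_1)}{w_n(u_2)}=c\,\bigl(1+(\kappa_n-\kappa_d)(c^2-1)u^2+\cdots\bigr).
\]
By \eqref{sw} we can write $s_1=\rho\,s_2(1+\theta)$, where $\rho\in L_1$ is an $n$-th root of $c^{n-2k}$ and
\[
\theta=(1-2a)(\kappa_n-\kappa_d)(c^2-1)u^2+\cdots .
\]
By Lemma \ref{coefficient}, the leading coefficient of $\theta$ is a nonzero element of $L_0$. So for large $\nu$ we have $v(\theta)\in2\nu+\Z$, and $v(\theta s_2)$ is congruent to the fourth number in \eqref{four}. Hence $1$, $s_2$, $s_1s_2$, $\theta s_2$ are independent over $L_1$. They span the same $L_1$-vector space as $1$, $s_1$, $s_2$, $s_1s_2$, and Lemma \ref{crystal} gives $h_n(u_1,u_2)=0$.

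Only finitely many $n$ are involved, so one constant $\nu_0$ works for all of them.
\end{proof}

\section{The divisor $n=2$}\label{two}

We keep the notation of Section \ref{large}. It remains to control $h_2$, which is the rank of the group of homomorphisms between the elliptic curves $A_2(u_1)$ and $A_2(u_2)$.

\begin{proposition}\label{tate}
Let $\varepsilon\in\{0,1\}$ and let $m$ be a sufficiently large integer. Then there exists $u\in\Qb$ such that $\psi(u)\in\Qb$ and
\[
v(u)=\frac{me}{\ell},\qquad h_2(\psi(u),u)=\varepsilon .
\]
\end{proposition}

\begin{proof}
If $v(u)$ is large, then by \eqref{j} the curve $A_2(u)$ is a Tate curve over $\overline L$. Its parameter is $q(u)^2$, where $q(u)=u/8+\cdots$ is a series with rational coefficients that converges near $0$. Two Tate curves with parameters $Q_1$ and $Q_2$ are isogenous if and only if $Q_1^{m_1}=Q_2^{m_2}$ for some positive integers $m_1,m_2$. In that case their group of homomorphisms has rank $1$ (\cite{Ta}).

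Near $0$ the series $q$ is a coordinate that preserves valuations. So we can write
\[
q(\psi(u))=c\,q\,\eta(q),\qquad q=q(u),
\]
where $\eta\in1+qL_0[[q]]$ converges near $0$. Choose $\nu_1$ such that on the disc $v(q)\ge\nu_1$ we have
\[
v(\eta(q)-1)\ge1,\qquad v(\eta(q)-\eta(q'))\ge v(q-q')-\nu_1 .
\]

Let $\varpi$ be an $\ell$-th root of $c^m$. Its valuation is $\nu=me/\ell$, and we assume $\nu>\nu_1$. For $\lambda\in\{1,1+p\}$, consider the map
\[
q\longmapsto\lambda\,\varpi\,\eta(q)^{m/\ell}.
\]
Since $m/\ell$ is a $p$-adic integer, this is a contraction of the disc $v(q)\ge\nu$ in the complete field $L_0(\varpi)$. Its fixed point has valuation $\nu$ and satisfies $q^\ell=\lambda^\ell c^m\eta(q)^m$. The corresponding value $u_\lambda$ of $u$ therefore satisfies
\begin{equation}\label{ratio}
v(u_\lambda)=\nu,\qquad
\frac{q(\psi(u_\lambda))^m}{q(u_\lambda)^{m+\ell}}=\lambda^{-\ell}.
\end{equation}

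For any $u$ of valuation $\nu$, the ratio $\Theta(u)=q(\psi(u))^m/q(u)^{m+\ell}$ is a unit. Comparing valuations in Tate's criterion, we see that $h_2(\psi(u),u)$ is $1$ if $\Theta(u)$ is a root of unity, and $0$ otherwise.

\smallskip
\noindent$\bullet$ \emph{The case $\varepsilon=0$.} By \eqref{ratio} we have $v(\Theta(u)-1)=1$ for $u=u_{1+p}$. The same holds for every $u$ close enough to $u_{1+p}$, and we choose such a $u$ in $\Qb$. Since $p>2$, no root of unity $\zeta$ satisfies $v(\zeta-1)=1$. Hence $h_2(\psi(u),u)=0$. Moreover $\psi(u)$ is algebraic, because $R(\psi(u),u)=0$.

\smallskip
\noindent$\bullet$ \emph{The case $\varepsilon=1$.} Take $u=u_\lambda$ with $\lambda=1$. Then $\Theta(u)=1$, so $h_2(\psi(u),u)=1$. The point $(\psi(u),u)$ lies on the irreducible curve $R=0$. It also lies on a curve given by a modular equation between $j(f_{u_1})$ and $j(f_{u_2})$. By the previous case, the second curve does not contain the first. Both curves are defined over $\Qb$, so the point is algebraic.
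\end{proof}

\section{Proof of the Main Theorem}\label{proof}

The previous sections give the following more general statement.

\begin{proposition}\label{general}
Let $N$ be even, $d\in\{5,7,15,22\}$ and $\varepsilon\in\{0,1\}$. Then there exist $u_1,u_2\in\Qb$ such that $E_N(f_{u_1},f_{u_2})$ has non-constant $j$-invariant and has rank
\[
\beta(N)+\varphi(d)\,[d\mid N]+\varepsilon
\]
over $\C(t)$. Infinitely many non-isomorphic elliptic fibrations arise in this way.
\end{proposition}

\begin{proof}
Apply Proposition \ref{tate} with $m$ large and prime to $\ell$, and put $u_2=u$, $u_1=\psi(u)$. Then $\nu=v(u_2)=me/\ell$ is large and does not belong to $\Z_{(\ell)}$, so Proposition \ref{exact} applies. By \eqref{j}, the numbers $j(f_{u_1})$ and $j(f_{u_2})$ have valuations $-2(\nu+e)$ and $-2\nu$, so they are distinct. Corollary \ref{formula} now gives the rank.

The cubic $f_{u_i}$ has two nondegenerate critical points. They are $p$-adically close to $0$ and $2/3$, and the critical values have valuations $2v(u_i)$ and $0$. Whenever $t^N$ is a critical value of $f_{u_1}$ divided by one of $f_{u_2}$, the fibre over $t$ is an irreducible nodal cubic. In particular the $j$-invariant is not constant.

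Among the singular values there are thus $\pm t_1$ and $\pm t_2$, with $v(t_1)=2(\nu+e)/N$ and $v(t_2)=-2\nu/N$. Their cross-ratio $-4t_1t_2/(t_1-t_2)^2$ has valuation $(4\nu+2e)/N$, which tends to infinity with $m$. The singular values of a single fibration have only finitely many cross-ratios, so we obtain infinitely many fibrations.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $18\le r\le51$, apply Proposition \ref{general} with the values of $N$ and $d$ in the table and with $\varepsilon\equiv r\pmod 2$.

Every $r\le18$ is the Mordell--Weil rank of a complex elliptic $K3$ surface with a section (\cite{Co}; see also \cite{Ku}, \cite{Kl1}).

Finally, by \cite[Example 1]{St} the curve $y^2=x^3+t^nx+t^n$ has rank $\sum\varphi(i)$ over $\C(t)$, where $i$ runs over the divisors of $n$ that belong to
\[
\{1,2,3,7,8,10,12,15,18,20,42\}.
\]
For $n=1260$ only $i=8$ is missing, and the rank is $52$.
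\end{proof}

\end{document}
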